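# The stochastic thin-film equation with nonlinear noise in one and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global nonnegative martingale solutions to the Stratonovich thin-film equation with mobility $u^n$, without an interface potential, for $1<n<6$ in dimension one and $1<n<5$ in dimension two. This includes the no-slip mobility $n=3$ in the physical dimension two. The previously known ranges were $2\le n<4$ in dimension one and $n=2$ in dimension two. In dimension one, for $7/2\le n<6$ and positive data, we also prove strict positivity, pathwise uniqueness and probabilistically strong existence.

## 1. Introduction

Let $d\in\{1,2\}$, $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $T>0$ and $n>1$. We study

$$du=-\operatorname{div}(u^n\nabla\Delta u)\,dt+\sum_k\operatorname{div}(\sigma_ku^{n/2})\circ dW_k\quad\text{on }[0,T]\times\mathbb T^d.\tag{1.1}$$

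The $W_k$ are independent Brownian motions. The vector fields $\sigma_k$ satisfy

$$\sum_k s_k^2<\infty,\qquad s_k:=\|\sigma_k\|_{W^{2,\infty}}.$$

This includes the noise of [5]. Other periods follow by rescaling.

### 1.1 Previous results

Existence of martingale solutions to (1.1) was known in the following cases.

- **$d=1$, $n=2$.** Gess and Gnann [9] treat nonnegative $H^1$ data.
- **$d=1$, $8/3\le n<4$.** Dareiotis, Gess, Gnann and Grün [5] treat $u_0\in H^1$ with $u_0^{2-n}\in L^1$. They leave open the removal of both restrictions on $n$ and the extension to higher dimensions.
- **$d=1$, $2<n<3$.** Sauerbrey [16] treats $u_0\in H^1$ with $\log u_0\in L^1$. Measure data are treated, without an energy bound, by Dareiotis, Gess, Gnann and Sauerbrey [6] together with [16].
- **$d=2$, $n=2$.** This is due to Sauerbrey [15]. Here the noise is linear.

Other global results modify the equation. Fischer and Grün [8] and Metzger and Grün [14] add a singular interface potential, for $n=2$ and $d=1,2$ respectively. Grün and Klein [11] enlarge the Stratonovich correction, for $d=1$ and $2<n<3$. Agresti and Sauerbrey [1] prove local well-posedness for positive data in all dimensions. They prove global well-posedness for $d=1$ and $n<6$ in the presence of a sufficiently repulsive potential.

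See [10, §2.7] for a review from November 2026. To my knowledge, no global existence result for (1.1) was available for $d=2$, $n\ne2$, or for $d=1$, $n\notin[2,4)$. Nor was global well-posedness known for any $n$.

### 1.2 Notation and notion of solution

For $\varepsilon\in[0,1]$ put

$$F_\varepsilon(r)=r^{n/2}\Big(\frac r{r+\varepsilon}\Big)^3,\qquad M_\varepsilon=F_\varepsilon^2,\qquad \Theta_\varepsilon(r)=\int_0^r(F_\varepsilon')^2,$$

so that $M_0(r)=r^n$. For smooth $v>0$ let

$$b_k(v)=\operatorname{div}(\sigma_kF_\varepsilon(v)),\qquad c(v)=\tfrac12\sum_k\operatorname{div}\big(\sigma_kF_\varepsilon'(v)b_k(v)\big).$$

For $\varepsilon=0$, the term $c(u)$ is the Stratonovich correction in (1.1).

Integrals containing derivatives of a function $v\ge0$ are always taken over $\{v>0\}$. Let $\mathcal D$ be the set of continuous $v\ge0$ that lie in $H^2_{\rm loc}(\{v>0\})$ and satisfy

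$$\Psi(v):=\int v^n+\int\big(v^{n-1}|\nabla v|+v^n\big)|\Delta v|<\infty.$$

For $v\in\mathcal D$ and smooth $\varphi$ define

$$\begin{aligned}
\mathcal A_\varepsilon(v,\varphi)&=-\int\Delta v\,\operatorname{div}(M_\varepsilon(v)\nabla\varphi),\qquad
\mathcal B_{\varepsilon,k}(v,\varphi)=-\int F_\varepsilon(v)\,\sigma_k\cdot\nabla\varphi,\\
\mathcal C_\varepsilon(v,\varphi)&=\frac12\sum_k\int\Big[\Theta_\varepsilon(v)\operatorname{div}\big((\sigma_k\cdot\nabla\varphi)\sigma_k\big)-\tfrac12M_\varepsilon'(v)(\operatorname{div}\sigma_k)\,\sigma_k\cdot\nabla\varphi\Big].
\end{aligned}$$

For smooth $v>0$, these are the pairings of $\varphi$ with $-\operatorname{div}(M_\varepsilon(v)\nabla\Delta v)$, $b_k(v)$ and $c(v)$.

The energy, the entropies and their dissipations are

$$E(v)=\tfrac12\int|\nabla v|^2,\qquad D_\varepsilon(v)=\int M_\varepsilon(v)|\nabla\Delta v|^2,$$

$$S_{\beta,\varepsilon}(v)=\int G_{\beta,\varepsilon}(v),\qquad G_{\beta,\varepsilon}(r)=\int_1^r\frac{(r-s)s^\beta}{M_\varepsilon(s)}\,ds\ge0,$$

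$$Q_\beta(v)=\int\big(v^\beta|\nabla^2v|^2+v^{\beta-2}|\nabla v|^4\big).$$

**Definition.** Fix a stochastic basis satisfying the usual conditions and carrying the $W_k$. A *solution* of (1.1) is an adapted process $u$ of nonnegative measures, continuous in $H^{-2}(\mathbb T^d)$, with the following properties. Almost surely, $u(t)\in\mathcal D$ for a.e. $t$ and $\int_0^T\Psi(u)\,dt<\infty$. For each smooth $\varphi$, almost surely for all $t$,

$$\langle u(t),\varphi\rangle=\langle u(0),\varphi\rangle+\int_0^t(\mathcal A_0+\mathcal C_0)(u,\varphi)\,ds+\sum_k\int_0^t\mathcal B_{0,k}(u,\varphi)\,dW_k.\tag{1.2}$$

It is an *energy solution* if, in addition, almost surely:

- $u(t)\in H^3_{\rm loc}(\{u(t)>0\})$ for a.e. $t$;
- $\sup_t\|u(t)\|_{H^1}+\int_0^TD_0(u)\,dt<\infty$;
- $\mathcal A_0(u,\varphi)=\int u^n\nabla\Delta u\cdot\nabla\varphi$ for a.e. $t$ and all smooth $\varphi$.

For a *martingale* solution, the stochastic basis is part of the solution and only the law of $u(0)$ is prescribed.

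Energy solutions are weakly continuous in $H^1$. For $d=1$ this is the notion of [5, Definition 2.1], except that finite second moments are not built in. They follow from (1.5) below whenever its right-hand sides are finite for $p=1$.

### 1.3 Main results

Write $m=\langle u_0,1\rangle$ for the mass.

**Theorem 1 (energy solutions).** *Let $d\in\{1,2\}$ and $2\le n<4+2/d$. Let $u_0\ge0$ be an $H^1$-valued random variable such that, almost surely,*

$$\log u_0\in L^1\ \text{ if }n<3,\qquad u_0^{-\alpha}\in L^1\text{ for some fixed }\alpha>n-3\ \text{ if }n\ge3.\tag{1.3}$$

*Then (1.1) has a martingale energy solution whose initial law is that of $u_0$.*

*More precisely, fix $\beta$ with*

$$0\le\beta<1,\qquad n-3-\tfrac2d<\beta\le n-2,\qquad Z_0:=1+m+S_{\beta,0}(u_0)<\infty\ \text{a.s.}\tag{1.4}$$

*Put $\theta=\frac{d(n-2-\beta)}{d+2}\in[0,1)$ and $\kappa=\frac{n+1}{1-\theta}$. The solution can be chosen so that*

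$$\mathcal Y=\sup_tS_{\beta,0}(u)+\int_0^TQ_\beta(u)\,dt,\qquad \mathcal X=\sup_tE(u)+\int_0^TD_0(u)\,dt$$

*are almost surely finite and, for all $p\ge1$,*

$$\mathbb E\,\mathcal Y^p\le C_p\,\mathbb E Z_0^p,\qquad \mathbb E\,\mathcal X^p\le C_p\,\mathbb E\big(E(u_0)+Z_0^\kappa\big)^p.\tag{1.5}$$

*If $d=1$, then $u\in C^{\gamma/4,\gamma}([0,T]\times\mathbb T)$ almost surely for all $\gamma\in(0,1/2)$.*

Under (1.3), a $\beta$ satisfying (1.4) exists. Take $\beta=n-2$ if $n<3$, and $\beta$ close to $1$ otherwise. Indeed, near zero $G_{\beta,0}(r)$ is comparable to $|\log r|$ if $\beta=n-2$ and to $r^{\beta+2-n}$ if $\beta<n-2$. At infinity it grows linearly.

**Theorem 2 (measure data).** *Let $d\in\{1,2\}$ and $1<n<2+1/d$. Let $u_0$ be any random finite nonnegative measure, and fix*

$$\max\{0,n-1-1/d\}<\beta<\min\{1,n-1\}.\tag{1.6}$$

*Then (1.1) has a martingale solution whose initial law is that of $u_0$. The quantity $\int_0^TQ_\beta(u)\,dt$ is almost surely finite, and its $p$-th moment is at most $C_p\mathbb E(1+m)^p$ for all $p\ge1$.*

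**Theorem 3 (well-posedness).** *Let $d=1$ and $7/2\le n<6$. On any given stochastic basis, let $u_0\in H^1$ be $\mathcal F_0$-measurable with $\min u_0>0$ almost surely. Then (1.1) has exactly one energy solution with $u(0)=u_0$. It satisfies $\min_{[0,T]\times\mathbb T}u>0$ almost surely.*

For equation (1.1), the comparison with earlier work is as follows.

| Statement | Previously known | This paper |
|---|---|---|
| Existence, $d=2$ | $n=2$ | $1<n<5$ |
| Existence, $d=1$ | $2\le n<4$ | $1<n<6$ |
| Measure data | $d=1$, $2<n<3$ | $d\le2$, $1<n<2+1/d$ |
| Positivity condition, $n\ge3$ | $u_0^{-(n-2)}\in L^1$ | $u_0^{-\alpha}\in L^1$ for some $\alpha>n-3$ |
| Global well-posedness | none | $d=1$, $7/2\le n<6$ |

We do not treat $n\le1$ or $n\ge4+2/d$, and Theorem 2 claims no energy bound. In their range, the measure-data results of [6, 16] allow rougher noise than ours.

### 1.4 Method

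The entropies are the $\alpha$-entropies of [2, 4], and the threshold $7/2$ is the deterministic one from [2]. Strengthening the degeneracy to enforce positivity goes back to [3]. Bounding the energy produced by the noise in terms of entropy dissipation is the idea of [5], developed for $\alpha$-entropies in [16, 1]. The threshold $6$ appears in [1].

Two ingredients are new. The first is a two-dimensional bound on the energy production that needs no $L^\infty$ estimate (Lemma 5). The second is a Galerkin scheme that switches to the heat flow when $\|\Delta u\|_2$ is large (Section 3). It yields smooth positive approximations that satisfy the energy and $\alpha$-entropy estimates simultaneously, so a single passage to the limit suffices.

**Conventions.** *Case A* is the setting of Theorem 1. *Case B* is the setting of Theorem 2, where we put $Z_0=1+m$. Constants in $\lesssim$ depend only on $n,d,\beta,T,\sum s_k^2$ and on displayed subscripts.

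## 2. Deterministic inequalities

Since $rF_\varepsilon'/F_\varepsilon=n/2+3\varepsilon/(r+\varepsilon)$, we have, uniformly in $\varepsilon$,

$$r|F_\varepsilon'|+r^2|F_\varepsilon''|\lesssim F_\varepsilon\le F_0,\qquad M_\varepsilon(2r)\lesssim M_\varepsilon(r),\qquad M_0\le64M_\varepsilon\text{ on }[\varepsilon,\infty).\tag{2.1}$$

We use the Poincaré and Sobolev inequalities in the following form. If $f$ vanishes on a set of measure at least $1/2$, then

$$\|f\|_4\lesssim\|\nabla f\|_4,\qquad\|f\|_2\lesssim\|\nabla f\|_1.\tag{2.2}$$

In this section $v$ is smooth and positive, and $\mu=1+\int v$. Note that $|\{v\le2\mu\}|\ge1/2$.

The first lemma is classical [2, 4].

**Lemma 4.** *For $g\in C^2((0,\infty))$,*

$$-3\int g(v)\nabla v\cdot\nabla\Delta v=\int g(v)\big((\Delta v)^2+2|\nabla^2v|^2\big)-\int g''(v)|\nabla v|^4.\tag{2.3}$$

*Moreover $-\int v^\beta\nabla v\cdot\nabla\Delta v\ge c_\beta Q_\beta(v)$, with $c_\beta>0$ if $0\le\beta<1$, and with $c_\beta=0$ if $d=1$ and $\beta=-1/2$.*

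*Proof.* Integration by parts shows that $-\int g\nabla v\cdot\nabla\Delta v$ equals both

$$\int\big(g(\Delta v)^2+g'|\nabla v|^2\Delta v\big)\quad\text{and}\quad\int\big(g|\nabla^2v|^2+g'\,\nabla v\cdot\nabla^2v\,\nabla v\big).$$

Add the first expression to twice the second. The terms with $g'$ sum to $\int g'\operatorname{div}(|\nabla v|^2\nabla v)=-\int g''|\nabla v|^4$. This proves (2.3).

Next, $(1-\beta)\int v^{\beta-2}|\nabla v|^4=\int v^{\beta-1}\operatorname{div}(|\nabla v|^2\nabla v)$. By Cauchy–Schwarz,

$$\int v^{\beta-2}|\nabla v|^4\le\Big(\frac{2+\sqrt d}{1-\beta}\Big)^2\int v^\beta|\nabla^2v|^2.$$

Take $g(r)=r^\beta$. If $0\le\beta<1$, then $g''\le0$ and the claim follows. If $d=1$ and $\beta=-1/2$, the right side of (2.3) is at least $(3-\frac34\cdot4)\int v^{-1/2}v_{xx}^2=0$. ∎

The energy produced by the noise will be bounded by

$$P_\varepsilon(v)=\int M_\varepsilon(v)\,\omega^2,\qquad \omega=1+\frac{|\nabla^2v|}v+\frac{|\nabla v|^2}{v^2}.$$

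**Lemma 5.** *Let $0<\varepsilon\le1$. In Case A, for every $\delta>0$,*

$$P_\varepsilon(v)\le\delta D_\varepsilon(v)+C_\delta\,\mu^n\big(1+(1+E(v))^\theta Q_\beta(v)\big),\tag{2.4}$$

*with $C_\delta$ independent of $\varepsilon$. In Case B, $P_\varepsilon(v)\lesssim_\varepsilon\mu^{\beta+2}+Q_\beta(v)$.*

*Proof.* For $\gamma\ge0$, apply the first inequality of (2.2) to $\big(v^{(\gamma+2)/4}-(2\mu)^{(\gamma+2)/4}\big)_+$. This gives

$$\int v^{\gamma+2}\omega^2\lesssim\int v^{\gamma+2}+Q_\gamma(v)\lesssim_\gamma\mu^{\gamma+2}+Q_\gamma(v).\tag{2.5}$$

In Case B we have $n<\beta+2<n+6$. Hence $M_\varepsilon(r)\lesssim_\varepsilon r^{\beta+2}$, and (2.5) with $\gamma=\beta$ proves the claim.

In Case A put $\gamma=n-2\ge\beta$. By (2.5), it suffices to bound $Q_\gamma$.

*Dimension one.* Integrate $(v^{3/2})_x$ from a point where $v\le\mu$. This gives

$$\|v\|_\infty^{3/2}\le\mu^{3/2}+\tfrac32\mu^{1/2}\|v_x\|_2.$$

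Therefore $Q_\gamma\le\|v\|_\infty^{\gamma-\beta}Q_\beta\lesssim\mu^n(1+E)^\theta Q_\beta$.

*Dimension two.* Let $\lambda=2\mu+A\|\nabla v\|_2$, where $A\ge1$ will be fixed below. Let $\psi:[0,\infty)\to[0,1]$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Denote the integrand of $Q_\gamma$ by $q$, and set

$$U_1=\int_{\{v\le2\lambda\}}q,\qquad U_2=\int_{\{v>2\lambda\}}v^{\gamma-2}|\nabla v|^4,\qquad U_3=\int_{\{v>\lambda\}}v^\gamma|\nabla v||\nabla\Delta v|.$$

Apply (2.3) with $g(r)=\psi(r/\lambda)r^\gamma$. Since $g\ge0$ and $|g''(r)|\lesssim r^{\gamma-2}$ uniformly in $\lambda$,

$$Q_\gamma\lesssim U_1+U_2+U_3.\tag{2.6}$$

Clearly $U_1\le(2\lambda)^{\gamma-\beta}Q_\beta$.

To bound $U_2$, consider $f=\psi(v/\lambda)v^{\gamma/2-1}|\nabla v|^2$. It vanishes on $\{v\le2\mu\}$, and

$$|\nabla f|\lesssim\mathbf 1_{\{v>\lambda\}}\big(v^{\gamma/2-1}|\nabla v||\nabla^2v|+v^{\gamma/2-2}|\nabla v|^3\big)\lesssim\lambda^{-1}|\nabla v|\,q^{1/2}.$$

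By (2.2) and Cauchy–Schwarz,

$$U_2\le\|f\|_2^2\lesssim\|\nabla f\|_1^2\lesssim\lambda^{-2}\|\nabla v\|_2^2\,Q_\gamma\le A^{-2}Q_\gamma.$$

No constant so far depends on $A$. Fix $A$ so large that $U_2$ is absorbed in (2.6).

On $\{v>\lambda\}$ we have $v^n\le64M_\varepsilon(v)$. We also have $v^{n-4}\le v$ there, because $n<5$. Hölder's inequality gives

$$U_3=\int_{\{v>\lambda\}}\big(v^{n/2}|\nabla\Delta v|\big)\big(v^{(n-4)/4}|\nabla v|\big)\,v^{(n-4)/4}\le8D_\varepsilon^{1/2}Q_\gamma^{1/4}\mu^{1/4}.$$

Hence $Q_\gamma\lesssim\lambda^{\gamma-\beta}Q_\beta+\mu^{1/3}D_\varepsilon^{2/3}$. Since $\lambda\lesssim\mu(1+E)^{1/2}$, Young's inequality yields (2.4). ∎

**Lemma 6.** *Let $-1/2\le\beta<\min\{1,n-1\}$, and suppose that $\beta>0$ or $n\ge2$. Put*

$$H(r)=\int_1^r\frac{s^\beta}{F_\varepsilon(s)}\,ds,\qquad K(r)=\int_1^r\frac{s^\beta F_\varepsilon'(s)}{F_\varepsilon(s)}\,ds.$$

*Then $G_{\beta,0}\le G_{\beta,\varepsilon}$ and, uniformly in $\varepsilon\in(0,1]$,*

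$$G_{\beta,\varepsilon}(r+\varepsilon)\lesssim1+r+G_{\beta,0}(r)\qquad(r\ge0),\tag{2.7}$$

$$r^\beta+|H(r)|+|K(r)|\lesssim1+r+G_{\beta,\varepsilon}(r)\qquad(r>0).\tag{2.8}$$

*Proof.* By (2.1), $G_{\beta,0}\le G_{\beta,\varepsilon}$ everywhere and $G_{\beta,\varepsilon}\le64G_{\beta,0}$ on $[\varepsilon,\infty)$. The function $G_{\beta,0}$ decreases on $[0,1]$. It is $O(r)$ on $[1,\infty)$ because $\beta<n-1$. This proves (2.7).

For $r\ge1/4$, (2.8) follows from $\beta<1$, $\beta\le n/2$, and $F_\varepsilon(s)\gtrsim s^{n/2}$ for $s\ge1/4$.

For $r<1/4$ put

$$I(r)=\int_r^1\frac{s^{\beta+1}}{M_\varepsilon(s)}\,ds,\qquad J(r)=\int_r^1s^{\beta-1}\,ds.$$

The doubling bound in (2.1) gives $I(r)-I(2r)\lesssim I(2r)-I(4r)$. Hence $I(r)\lesssim I(2r)\le2G_{\beta,\varepsilon}(r)$.

If $\beta>0$, then $J$ is bounded. If $n\ge2$, then $M_\varepsilon(s)\le s^2$ on $[0,1]$, so $J\le I$. Finally $r^\beta+|K|\lesssim1+J$, and $|H|\le I+J$ by the arithmetic–geometric mean inequality. ∎

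## 3. The approximation

Work on a stochastic basis carrying the $W_k$ and an $\mathcal F_0$-measurable $u_0$. Fix $j\in\mathbb N$ and put $\varepsilon=1/j$. The symbol $C_j$ denotes deterministic constants that may depend on $j$, but not on the parameters $R,\eta,N$ introduced below.

### 3.1 The scheme

Let $V_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable. Let $\Pi$ be the $L^2$-projection onto $V_N$. It commutes with derivatives, and

$$\|f-\Pi f\|_2\le N^{-1}\|\nabla f\|_2.\tag{3.1}$$

Let $\Phi_j\in V_j$ be the Fejér kernel, which is nonnegative and has integral one. Put

$$u_{0,j}=\varepsilon+\Phi_j*u_0\ \text{ if }m\le j,\qquad u_{0,j}=1\ \text{ otherwise}.$$

Then $u_{0,j}\ge\varepsilon$, and $u_{0,j}\to u_0$ in $H^{-2}$ almost surely. Write $m_j=\int u_{0,j}$ and $Z_j=1+m_j+S_{\beta,\varepsilon}(u_{0,j})$. We have

$$Z_j+E(u_{0,j})\le C_j,\qquad Z_j\lesssim Z_0,\qquad E(u_{0,j})\le E(u_0)\ \text{ in Case A}.\tag{3.2}$$

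In Case A, the middle bound follows from (2.7) and Jensen's inequality. In Case B, it follows from (2.7) and $G_{\beta,0}(r)\lesssim1+r$, which holds because $\beta>n-2$.

Take $R\ge1$, $0<\eta<\varepsilon/4$ and $N\ge j$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\rho(v)=\chi(\|\Delta v\|_2^2/R)$.

On the open set $\{v\in V_N:v>0\}$ consider the SDE

$$\begin{aligned}
du={}&\rho(u)^2\,\Pi\big[-\operatorname{div}(M_\varepsilon(u)\nabla\Delta u)+c(u)\big]dt+(1-\rho(u)^2)\Delta u\,dt\\
&+\rho(u)\sum_k\Pi b_k(u)\,dW_k,\qquad u(0)=u_{0,j}.
\end{aligned}\tag{3.3}$$

Its coefficients are locally Lipschitz, and it conserves mass. The set $\{v\in V_N:v\ge\eta,\ \int v=m_j\}$ is compact. Hence the unique local solution exists up to and including the time

$$\tau=T\wedge\inf\Big\{t:\ \min_xu(t,x)\le\eta\ \text{ or }\ \int_0^t\rho(u)^2D_\varepsilon(u)\,ds\ge N\Big\}>0.$$

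Extend $u$ as a constant after $\tau$, and put $a(t)=\rho(u(t))\mathbf 1_{\{t<\tau\}}$. Define

$$Y=1+m_j+\sup_tS_{\beta,\varepsilon}(u)+\int_0^Ta^2Q_\beta(u)\,dt,$$

$$X=1+\sup_tE(u)+\int_0^Ta^2D_\varepsilon(u)\,dt+\int_0^\tau(1-a^2)\|\Delta u\|_2^2\,dt.$$

For fixed parameters these random variables are bounded. This justifies the absorptions below. Write $\mathbb E_0=\mathbb E[\,\cdot\mid\mathcal F_0]$.

### 3.2 A priori estimates

**Proposition 7.** *There is $N_0(j,R,\eta)$ such that the following hold for $N\ge N_0$ and $p\ge1$.*

1. *$\mathbb E_0Y^p\lesssim_pZ_j^p$.*
2. *If $d=1$ and $n\ge2$, then $\mathbb E_0\sup_tS_{-1/2,\varepsilon}(u)\lesssim1+m_j+S_{-1/2,\varepsilon}(u_{0,j})$.*
3. *In Case A, $\mathbb E_0X^p\lesssim_p(E(u_{0,j})+Z_j^\kappa)^p$.*
4. *In both cases, $\mathbb E(X+Y)\le C_j$.*

*Proof.* Write $F,M,G,D$ for $F_\varepsilon,M_\varepsilon,G_{\beta,\varepsilon},D_\varepsilon$. By (2.1), for smooth $v>0$,

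$$|b_k(v)|\lesssim s_kF(v)\,\omega^{1/2},\qquad|\nabla b_k(v)|\lesssim s_kF(v)\,\omega,\qquad|c(v)|\lesssim M(v)\,\omega/v.\tag{3.4}$$

*Step 1: removing the projection from the entropy balance.* Apply the finite-dimensional Itô formula to $y(t)=1+m_j+\int G(u(t))$. The heat term contributes $-(1-\rho^2)\int G''(u)|\nabla u|^2\le0$. The remaining drift is $a^2$ times

$$\int\Pi\nabla G'(u)\cdot M(u)\nabla\Delta u+\int\Pi G'(u)\,c(u)+\frac12\sum_k\int G''(u)(\Pi b_k)^2.\tag{3.5}$$

The $k$-th stochastic integrand is $a\int G'(u)\Pi b_k$.

Let $C_*$ denote constants depending on $j,R,\eta$ but not on $N$. Whenever $a>0$, we have $u\ge\eta$ and $\|u\|_{H^2}\le C_*$. Since $H^2\subset L^\infty\cap W^{1,4}$, at such times

$$\|G'(u)\|_{H^2}+\|G''(u)\|_\infty+\|M(u)\|_\infty+\|c(u)\|_2\le C_*,\qquad\|b_k(u)\|_{H^1}\le C_*s_k.$$

By (3.1), deleting $\Pi$ changes (3.5) by at most $C_*N^{-1}(1+D^{1/2})$. It changes the $k$-th stochastic integrand by at most $C_*N^{-1}s_k$. By the definition of $\tau$,

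$$\int_0^Ta^2(1+D^{1/2})\,dt\le T+\sqrt{TN}.$$

So for $N\ge N_0$ the total drift error is at most $1$, and the error in the $k$-th integrand is at most $s_k$.

*Step 2: the entropy estimate.* Without $\Pi$, the first term of (3.5) is $\int u^\beta\nabla u\cdot\nabla\Delta u$. By Lemma 4 this is at most $-c_\beta Q_\beta(u)$.

Since $b_k=F'(u)\sigma_k\cdot\nabla u+F(u)\operatorname{div}\sigma_k$, the other two terms sum to

$$\begin{aligned}
\frac12\sum_k\int G''(u)\,b_k\big(b_k-F'(u)\sigma_k\cdot\nabla u\big)
&=\frac12\sum_k\int G''(u)F(u)\,b_k\operatorname{div}\sigma_k\\
&=\frac12\sum_k\int\Big[u^\beta(\operatorname{div}\sigma_k)^2-K(u)\operatorname{div}(\sigma_k\operatorname{div}\sigma_k)\Big].
\end{aligned}$$

Likewise $\int G'(u)b_k=\int H(u)\operatorname{div}\sigma_k$. By (2.8),

$$y(t)+c_\beta\int_0^ta^2Q_\beta(u)\,ds\le Z_j+1+C\int_0^ty\,ds+\mathcal M(t),$$

where $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle\lesssim y^2\,dt$. The Burkholder–Davis–Gundy (BDG) and Young inequalities give

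$$\mathbb E_0\sup_{s\le t}|\mathcal M(s)|^p\le\delta\,\mathbb E_0\sup_{s\le t}y(s)^p+C_{\delta,p}\int_0^t\mathbb E_0y^p\,ds.$$

Gronwall's lemma proves (1). The same argument with $\beta=-1/2$ proves (2), after enlarging $N_0$.

*Step 3: the energy estimate.* Apply Itô's formula to $E(u)$. Since $\Delta u\in V_N$, the projection disappears from all terms except the Itô correction. There we use $\|\nabla\Pi b_k\|_2\le\|\nabla b_k\|_2$. By (3.4),

$$\Big|\int\Delta u\,c(u)\Big|+\sum_k\|\nabla b_k\|_2^2\lesssim P_\varepsilon(u).$$

The $k$-th stochastic integrand is $a\int F(u)\sigma_k\cdot\nabla\Delta u$. Therefore

$$E(u(t))+\int_0^ta^2D\,ds+\int_0^{t\wedge\tau}(1-a^2)\|\Delta u\|_2^2\,ds\le E(u_{0,j})+C\int_0^ta^2P_\varepsilon(u)\,ds+\mathcal N(t),\tag{3.6}$$

where $\mathcal N$ is a martingale with $\langle\mathcal N\rangle_T\lesssim X$.

In Case A, use (2.4) with small $\delta$. With $\mu=1+m_j$ this gives

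$$X\lesssim E(u_{0,j})+\mu^nX^\theta Y+\sup_t|\mathcal N|.$$

Since $\theta<1$, Young's inequality yields

$$X\lesssim E(u_{0,j})+(\mu^nY)^{1/(1-\theta)}+\sup_t|\mathcal N|.$$

By BDG, $\mathbb E_0\sup_t|\mathcal N|^p\lesssim_p\mathbb E_0X^{p/2}$, which can be absorbed up to a constant. Now (3) follows from (1).

In Case B, Lemma 5 and (3.6) give $X\le C_jY+C\sup_t|\mathcal N|$, and the last term is absorbed in the same way. In both cases (4) follows using (3.2). ∎

### 3.3 The cut-off is rarely active

**Proposition 8.** *For each $j$ one can choose $R$, $\eta$ and $N\ge N_0(j,R,\eta)$ so that*

$$\mathbb E\int_0^T(1-a^2)\,dt\le2^{-j}.\tag{3.7}$$

*Proof.* If $\rho(u)<1$, then $\|\Delta u\|_2^2>R$. By Proposition 7(4), the left side of (3.7) is therefore at most $C_j/R+T\,\mathbb P(\tau<T)$. Also

$$\mathbb P\Big(\int_0^Ta^2D_\varepsilon(u)\,dt\ge N\Big)\le C_j/N.$$

It remains to consider the event $\min u(\tau)=\eta$.

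On this event, $\|\Delta u(\tau)\|_2^2\le2R$ almost surely. Otherwise, by continuity, $\rho(u)=0$ on some interval $[\tau-h,\tau]$ with $h>0$. A continuous local martingale is constant on every interval where its quadratic variation is constant. So $u$ solves the heat equation on $[\tau-h,\tau]$. The minimum principle gives $\min u(\tau-h)\le\eta$, contradicting the definition of $\tau$.

Since $d\le2$, we have $[v]_{C^{1/2}}\lesssim\|\Delta v\|_2$. Thus, on this event, $u(\tau)\le2\eta$ on a set of measure $\gtrsim\eta^4/R^2$. For $r\le1/2$,

$$G_{\beta,\varepsilon}(r)\ge\varepsilon^6\int_r^{2r}(s-r)s^{\beta-n-6}\,ds\gtrsim\varepsilon^6r^{\beta-n-4}.$$

Hence $Y\gtrsim\varepsilon^6R^{-2}\eta^{\beta-n}$ on this event. By Markov's inequality,

$$\mathbb E\int_0^T(1-a^2)\,dt\le C_j\big(R^{-1}+R^2\eta^{\,n-\beta}+N^{-1}\big).$$

Choose first $R$, then $\eta$, then $N$. ∎

Fix these choices. Write $u_j,a_j,\tau_j,X_j,Y_j$ for the resulting objects, and $\varepsilon_j=1/j$.

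## 4. Proof of Theorems 1 and 2

### 4.1 Compactness at a fixed time

By (2.1), uniformly in $\varepsilon\in[0,1]$,

$$|\mathcal A_\varepsilon(v,\varphi)|+|\mathcal C_\varepsilon(v,\varphi)|+\sum_k\mathcal B_{\varepsilon,k}(v,\varphi)^2\lesssim_\varphi1+\Psi(v).\tag{4.1}$$

Put $\|v\|_*=\|v\|_1+\|\nabla v\|_2$ in Case A, and $\|v\|_*=\|v\|_1$ in Case B.

**Lemma 9.**

(a) *There is $\vartheta\in(0,1)$ such that $\Psi(v)\lesssim_L(1+Q_\beta(v))^\vartheta$ for all smooth $v>0$ with $\|v\|_*\le L$.*

(b) *Let $v_i>0$ be smooth, with $v_i\to v$ in $H^{-2}$ and $\sup_iQ_\beta(v_i)<\infty$. Let $\varepsilon_i\to0$. Then $v\in\mathcal D$, and*

$$Q_\beta(v)\le\liminf Q_\beta(v_i),\qquad\Psi(v)\le\liminf\Psi(v_i).$$

*Moreover, $\mathcal A_{\varepsilon_i}(v_i,\varphi)$, $\mathcal C_{\varepsilon_i}(v_i,\varphi)$ and $(\mathcal B_{\varepsilon_i,k}(v_i,\varphi))_k\in\ell^2$ converge to the corresponding expressions for $v$ with $\varepsilon=0$.*

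(c) *If in addition $\sup_iD_{\varepsilon_i}(v_i)<\infty$, then $v\in H^3_{\rm loc}(\{v>0\})$ and*

$$D_0(v)\le\liminf D_{\varepsilon_i}(v_i),\qquad\mathcal A_0(v,\varphi)=\int v^n\nabla\Delta v\cdot\nabla\varphi.$$

*Proof.* Put $p_1=4n-2-3\beta$ and $p_2=2n-\beta$. Both are positive, since $\beta<n-1$. For measurable $U$, Hölder's inequality gives

$$\int_U\big(v^{n-1}|\nabla v|+v^n\big)|\Delta v|\lesssim Q_\beta(v)^{3/4}\Big(\int_Uv^{p_1}\Big)^{1/4}+Q_\beta(v)^{1/2}\Big(\int_Uv^{p_2}\Big)^{1/2}.\tag{4.2}$$

(a) In Case A, $H^1$ embeds in every $L^p$ with $p<\infty$, so $\vartheta=3/4$ works.

In Case B put $z=v^{(\beta+2)/4}$ and $r=4/(\beta+2)$. Then $\|z\|_r^r\le L$ and $\|\nabla z\|_4^4\lesssim Q_\beta(v)$. The Gagliardo–Nirenberg inequality states that

$$\int z^{4+4r/d}\lesssim\|\nabla z\|_4^4\,\|z\|_r^{4r/d}+\|z\|_r^{4+4r/d}.$$

Thus $\int v^{p_*}\lesssim_L1+Q_\beta(v)$ for $p_*=\beta+2+4/d$. By (1.6), $n<1+\beta+1/d$. This implies $n,p_1,p_2<p_*$. The claim follows from (4.2) and Hölder's inequality.

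(b) The masses of the $v_i$ are bounded, and $w_i=v_i^{1+\beta/2}$ satisfies $\|\nabla^2w_i\|_2^2\lesssim Q_\beta(v_i)$. So $(w_i)$ is bounded in $H^2$. By compact embedding, it converges uniformly and in $H^1$, and the limit must be $v^{1+\beta/2}$. In particular $v_i\to v$ uniformly.

Fix $\delta>0$ and let $U_\delta=\{v>\delta\}$. For large $i$ we have $v_i\ge\delta/2$ on $U_\delta$. Hence $\nabla^2v_i\rightharpoonup\nabla^2v$ weakly and $\nabla v_i\to\nabla v$ strongly in $L^2(U_\delta)$. Lower semicontinuity on $U_\delta$, followed by $\delta\to0$, gives the two inequalities. By (4.2), $v\in\mathcal D$.

The functions $F_\varepsilon,M_\varepsilon,M_\varepsilon',\Theta_\varepsilon$ converge locally uniformly on $[0,\infty)$ as $\varepsilon\to0$. Near zero this follows from (2.1) and $n>1$. This gives the convergence of $\mathcal B$ and $\mathcal C$, and of the part of $\mathcal A$ over $U_\delta$.

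Outside $U_\delta$ we have $v_i\le2\delta$ for large $i$. By (4.2), the remaining part of $\mathcal A$ is $O(\delta^{p_1/4}+\delta^{p_2/2})$, both for $v_i$ and for $v$. Let $\delta\to0$.

(c) Now $\nabla\Delta v_i\rightharpoonup\nabla\Delta v$ in $L^2(U_\delta)$. Elliptic regularity and lower semicontinuity give the first two claims. For the last, pass to the limit in

$$\mathcal A_{\varepsilon_i}(v_i,\varphi)=\int M_{\varepsilon_i}(v_i)\nabla\Delta v_i\cdot\nabla\varphi.$$

By Cauchy–Schwarz, the part outside $U_\delta$ is $O(\delta^{n/2})$. ∎

### 4.2 Tightness

By Proposition 7 and (3.2), the sequence $(Y_j)$ is bounded in probability. In Case A, so is $(X_j)$. Testing (3.3) with a trigonometric polynomial $\varphi\in V_j$ gives

$$\begin{aligned}
\langle u_j(t),\varphi\rangle={}&\langle u_{0,j},\varphi\rangle+\int_0^ta_j^2(\mathcal A_{\varepsilon_j}+\mathcal C_{\varepsilon_j})(u_j,\varphi)\,ds\\
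&+\int_0^{t\wedge\tau_j}(1-a_j^2)\langle u_j,\Delta\varphi\rangle\,ds+\sum_k\int_0^ta_j\mathcal B_{\varepsilon_j,k}(u_j,\varphi)\,dW_k.
\end{aligned}\tag{4.3}$$

Put

$$h_j=a_j^2\big(1+\Psi(u_j)\big),\qquad\Gamma_j(t)=\sup_{s\le t}\|u_j(s)\|_*+\int_0^ta_j^2Q_\beta(u_j)\,ds.$$

The sequence $(\Gamma_j(T))$ is bounded in probability. By Lemma 9(a),

$$\Gamma_j(t)\le L\quad\Longrightarrow\quad\int_0^th_j^{1/\vartheta}\,ds\lesssim_L1.\tag{4.4}$$

Stop (4.3) when $\Gamma_j$ first exceeds $L$. By (4.1), (4.4), Hölder and BDG, the increment of the stopped process over $[s,t]$ has $p$-th moment at most $C_{L,p,\varphi}|t-s|^{p(1-\vartheta)/2}$.

Apply Kolmogorov's criterion with $p$ large, and then let $L\to\infty$. This shows that each Fourier coefficient of $u_j$ is tight in $C([0,T])$. All Fourier coefficients are bounded by $m_j\le m+1$, and $\sum_{l\in\mathbb Z^d}(1+|l|^2)^{-2}<\infty$. Hence $(u_j)$ is tight in $C([0,T];H^{-2})$.

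Regard $W=(W_k)$ as an element of $C([0,T])^{\mathbb N}$. Apply Skorokhod's representation theorem to a subsequence of $(u_j,W,Y_j,X_j)$, omitting $X_j$ in Case B. We obtain copies such that

$$(u_j,W^j,Y_j,X_j)\to(u,W,Y_\infty,X_\infty)\quad\text{almost surely}.$$

The quantities $\tau_j,a_j,Y_j,X_j$ are Borel functions of the path $u_j$, and $a_j$ is nonanticipating. Thus (3.7), the moment bounds and (4.3) remain valid, the last with $W^j$ in place of $W$.

The increments of $W^j$ after time $t$ are independent of $(u_j,W^j)|_{[0,t]}$. This property passes to the limit. So the $W_k$ are independent Brownian motions for the augmented filtration generated by $(u,W)$. Each $u(t)$ is a nonnegative measure, and $u(0)$ has the law of $u_0$.

### 4.3 Identification of the limit

Summing (3.7) over $j$ shows that, almost surely, $a_j(t)\to1$ for a.e. $t$. Fix a sample point where this and the Skorokhod convergence hold. By Fatou's lemma,

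$$\int_0^T\liminf_jQ_\beta(u_j(t))\,dt\le Y_\infty.$$

For a.e. $t$, apply Lemma 9(a) and (b) along a subsequence realizing this lower limit. We obtain

$$u(t)\in\mathcal D\ \text{ for a.e. }t,\qquad\int_0^TQ_\beta(u)\,dt\le Y_\infty,\qquad\int_0^T\Psi(u)\,dt<\infty.$$

For a trigonometric polynomial $\varphi$ define

$$\begin{aligned}
e_j(t)={}&\big|a_j^2(\mathcal A_{\varepsilon_j}+\mathcal C_{\varepsilon_j})(u_j,\varphi)-(\mathcal A_0+\mathcal C_0)(u,\varphi)\big|\\
&+\sum_k\big|a_j\mathcal B_{\varepsilon_j,k}(u_j,\varphi)-\mathcal B_{0,k}(u,\varphi)\big|^2.
\end{aligned}$$

By Lemma 9(b), for each $L$ and a.e. $t$,

$$e_j(t)\,\mathbf 1_{\{a_j(t)^2Q_\beta(u_j(t))\le L\}}\to0.$$

The set of times where this indicator vanishes has measure at most $Y_j/L$. So $e_j\to0$ in measure on $[0,T]$.

By (4.1), $e_j\lesssim_\varphi h_j+1+\Psi(u)$. This sequence is uniformly integrable by (4.4). Vitali's theorem gives $\int_0^Te_j\,dt\to0$ almost surely.

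The heat term in (4.3) is at most $m_j\|\Delta\varphi\|_\infty\int_0^T(1-a_j^2)\,dt$, which tends to zero.

For the stochastic term we use the following standard result [7, Lemma 2.1]. Let $W^j$ and $W$ be cylindrical Wiener processes, and let $g^j$ and $g$ be $\ell^2$-valued processes that are predictable for the respective filtrations. Suppose that $W^j\to W$ uniformly in time and $g^j\to g$ in $L^2(0,T;\ell^2)$, both in probability. Then $\int_0^\cdot g^j\,dW^j\to\int_0^\cdot g\,dW$ in $L^2(0,T)$ in probability. Coordinatewise convergence of $W^j$ suffices, because all $W^j$ have the same law.

Thus (1.2) holds for a.e. $t$, and hence for all $t$ by continuity. The constant in (4.1) depends only on $\|\varphi\|_{C^2}$, so (1.2) extends to all smooth $\varphi$ by approximation. Fatou's lemma gives $\mathbb EY_\infty^p\lesssim_p\mathbb EZ_0^p$. This proves Theorem 2. ∎

### 4.4 Completion of the proof of Theorem 1

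In Case A, for every $t$ the sequence $u_j(t)$ is bounded in $H^1$. It therefore converges to $u(t)$ weakly in $H^1$ and strongly in $L^2$. Lower semicontinuity, Fatou's lemma and $G_{\beta,0}\le G_{\beta,\varepsilon}$ give

$$\sup_tE(u)\le X_\infty,\qquad\sup_tS_{\beta,0}(u)\le Y_\infty.$$

For a.e. $t$, apply Lemma 9(c) along a subsequence realizing $\liminf_j(Q_\beta+D_{\varepsilon_j})(u_j(t))$. This shows that $u$ is an energy solution, with $\int_0^TD_0(u)\,dt\le X_\infty+Y_\infty$. Proposition 7, (3.2) and Fatou's lemma give (1.5).

Finally let $d=1$, so that $u$ is bounded almost surely. The drift in (1.2) is then the $x$-derivative of a function in $L^2([0,T]\times\mathbb T)$. The noise coefficient lies in $L^\infty(0,T;\ell^2(H^{-1}))$. Localization, BDG and Kolmogorov's criterion give $u\in C^\gamma([0,T];H^{-1})$ for all $\gamma<1/2$. The stated Hölder regularity follows from $H^1\subset C^{1/2}$ and

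$$\|f\|_\infty\lesssim\|f\|_{H^{-1}}^{1/4}\|f\|_{H^1}^{3/4}.\qquad∎$$

## 5. Proof of Theorem 3

Let $d=1$ and $7/2\le n<6$. Since $u_0$ is continuous and positive, all its entropies are finite. Fix any $\beta$ satisfying (1.4). Every energy solution is continuous on $[0,T]\times\mathbb T$, because it is weakly continuous in $H^1$.

### 5.1 Positivity

By Proposition 7(2), (2.7) and Jensen's inequality, $\sup_tS_{-1/2,\varepsilon_j}(u_j)$ is bounded in probability. Include this variable in the Skorokhod representation. As in Section 4.4, every limit solution then satisfies

$$\sup_t\int u(t)^{3/2-n}<\infty\quad\text{almost surely}.$$

If $u(t,x_0)=0$, then $u(t,x)\le\|u_x(t)\|_2|x-x_0|^{1/2}$. The integral then diverges, since $n\ge7/2$. Hence $\min_{[0,T]\times\mathbb T}u>0$.

### 5.2 Uniqueness

We show that two energy solutions $u,v$ with the same noise and initial value coincide, provided $u$ is strictly positive.

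Let $\zeta_L\le T$ be the first time at which one of the following conditions fails:

$$\min u(t)\wedge\min v(t)\ge\frac1L,\qquad\|u(t)\|_{H^1}+\|v(t)\|_{H^1}\le L,\qquad\int_0^t\big(D_0(u)+D_0(v)\big)ds\le L.$$

Up to $\zeta_L$, both solutions lie in $L^2_tH^3_x$. Put $w=u-v$ and $F=F_0$. Constants below may depend on $L$.

Apply Itô's formula for $\|w\|_2^2$ in the triple $H^1\subset L^2\subset H^{-1}$ [13]. The drift is

$$2\int(u^nu_{xxx}-v^nv_{xxx})w_x-\sum_k\int\sigma_k\big(F'(u)b_k(u)-F'(v)b_k(v)\big)w_x+\sum_k\|b_k(u)-b_k(v)\|_2^2.$$

Composition with $F$ or $F'$ is Lipschitz in $H^1$ on the set $\{f\ge1/L,\ \|f\|_{H^1}\le L\}$. So the last two terms are at most $C\|w\|_{H^1}^2\le C\|w\|_2\|w\|_{H^2}$.

The first integral equals

$$-\int u^nw_{xx}^2-\int nu^{n-1}u_xw_xw_{xx}+\int(u^n-v^n)v_{xxx}w_x.$$

We use the interpolation inequalities

$$\|w_x\|_\infty\lesssim\|w\|_2^{1/4}\|w\|_{H^2}^{3/4},\qquad\|w\|_\infty\|w_x\|_2\lesssim\|w\|_2^{5/4}\|w\|_{H^2}^{3/4}.$$

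They bound the first integral by

$$-L^{-n}\|w_{xx}\|_2^2+C\|w\|_2^{1/4}\|w\|_{H^2}^{7/4}+C\|v_{xxx}\|_2\|w\|_2^{5/4}\|w\|_{H^2}^{3/4}.$$

By Young's inequality, the whole drift is at most $C(1+\|v_{xxx}\|_2^2)\|w\|_2^2$. Therefore

$$\exp\Big(-C\int_0^{t\wedge\zeta_L}\big(1+\|v_{xxx}\|_2^2\big)ds\Big)\,\|w(t\wedge\zeta_L)\|_2^2$$

is a nonnegative local supermartingale starting at zero. It vanishes identically.

By continuity, $u=v$ on $[0,\zeta]$, where $\zeta=\lim_L\zeta_L$. Suppose $\zeta<T$. Then $v(\zeta)=u(\zeta)>0$, so both solutions remain positive slightly beyond $\zeta$. This forces $\zeta_L>\zeta$ for large $L$, a contradiction. Hence $u=v$ on $[0,T]$.

### 5.3 Existence on the given basis

The approximations $u_j$ of Section 3 are all defined on the given stochastic basis. Take two subsequences and apply Section 4 to them jointly, together with $W$.

Along a further subsequence, the pair converges in law to two energy solutions with a common filtration, noise and initial value. They are positive by Section 5.1, and hence equal by Section 5.2.

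The Gyöngy–Krylov lemma [12, Lemma 1.1] states that a sequence of random elements of a Polish space converges in probability if every pair of subsequences has a joint subsequential limit law supported on the diagonal. So $u_j$ converges in probability in $C([0,T];H^{-2})$ to an adapted process $u$ with $u(0)=u_0$.

The pair $(u,W)$ has the law of a strictly positive martingale energy solution. Hence $u$ is a strictly positive energy solution on the given basis. By Section 5.2, every other energy solution with initial value $u_0$ equals $u$. ∎
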